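\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Ultraroots of $C_0$-spaces and of C*-algebras]{Banach space ultraroots of $C_0$-spaces and of C*-algebras}
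\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the real or complex Banach spaces having an ultrapower linearly isometric to a space $C_0(L)$. Among them we find a separable space which is not isometric to any Banach lattice. This answers negatively, for separable spaces, Heinrich's question on the ultraroots of $C_0$-spaces and of $M$-spaces. We show also that unital C*-algebras are not axiomatizable as Banach spaces, again by a separable example, whereas every ultraroot of a unital C*-algebra without characters is isometric to a C*-algebra. Finally, the separable spaces isometric to a $C_0$-space, to a Banach lattice, or to a C*-algebra form complete analytic sets.
\end{abstract}

\maketitle

We study here the Banach spaces which become spaces of continuous functions, or C*-algebras, after passing to an ultrapower. Say that $X$ is an \emph{ultraroot} of $Y$ when some ultrapower of $X$ is linearly isometric to $Y$. A class of Banach spaces is \emph{axiomatizable} when it contains the isometric copies, the ultraproducts and the ultraroots of its members. This amounts to being the class of models of a set of sentences, in the logic of \cite{HI} or of \cite{BBHU}. The classes considered below are stable under ultraproducts, so that only their ultraroots have to be examined.

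Heinrich \cite{He} proved that an ultraroot of a space $C(K)$, $K$ compact, is again such a space. He asked whether the same holds for the $C_0$-spaces, that is the spaces $C_0(L)$ with $L$ locally compact, and for their closed sublattices, the $M$-spaces. Using an almost disjoint family, Heinrich, Henson and Moore \cite[\S 4]{HHM} gave a nonseparable ultraroot of an ultrapower of $c_0$ which is not isometric to a Banach lattice. This example was contested in \cite[\S 5]{ACCGM}, where Heinrich's question is listed again as an open problem, but it is accepted in the recent survey \cite{dHT}. We do not use it, and we claim no priority in the nonseparable case. Its mechanism is a double covering of a totally disconnected space without continuous section, a situation which cannot occur over a $\sigma$-compact space. To our knowledge the question has remained open for separable spaces.

On the noncommutative side, Goldbring and Sinclair \cite{GS} showed that unital C*-algebras are axiomatizable as operator systems. The norm alone determines only the Jordan structure \cite{Ka}, and we know of no previous answer to the corresponding problem for the underlying Banach spaces. Both problems are solved in this article.

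Section \ref{sec:prelim} collects the facts we need on ultrapowers, triple products and bundles. It is shown there that an ultraroot of a C*-algebra is stable under the triple product. For this we compare two embeddings of a space into its ultrapower, a technique used by Raynaud \cite[\S 3]{Ra} for order continuous Banach lattices.

In section \ref{sec:roots} we characterize the ultraroots of $C_0$-spaces (Theorem \ref{thm:roots}). They are the section spaces of the line bundles having the following property: for every $n$, one can trivialize the bundle coherently over $n$ compact sets that are revealed one after the other. This is stronger than being trivial over each compact set, which is the defining property of the phantom bundles of homotopy theory \cite{McG}. Section \ref{sec:lattices} deals with the Banach lattice structures on a section space. The real case requires some care, because $\ell_1^2$ and $\ell_\infty^2$ are isometric.

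In section \ref{sec:examples} we attach to each tree on $\N$ a bundle which is trivial if and only if the tree has an infinite branch. A well-founded tree of rank $\omega^2$ then yields a separable ultraroot of a $C_0$-space which is not isometric to any Banach lattice (Theorem \ref{thm:main}). That connectedness of closed subsets of a Euclidean space can encode well-foundedness is known from the work of Debs and Saint Raymond \cite{DSR}; we give a direct construction, since we have to follow the partial trivializations.

Section \ref{sec:cstar} is about C*-algebras. Twisting the $2\times 2$ matrices by the transposition, as in the theory of orientations of Alfsen, Hanche-Olsen and Shultz \cite{AHS}, we obtain a separable ultraroot of a unital C*-algebra which is not isometric to a C*-algebra (Theorem \ref{thm:cstar-neg}). This can happen only in the presence of characters (Theorem \ref{thm:cstar-pos}). It follows for instance that the unital purely infinite simple C*-algebras are axiomatizable as Banach spaces. In section \ref{sec:borel} we show that, among separable spaces, neither the Banach lattices nor the C*-algebras can be recognized isometrically by a Borel condition.

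All isometries are linear and all locally compact spaces are Hausdorff. The scalars are real or complex unless otherwise stated, and C*-algebras are complex. We use \cite{H80} for ultraproducts, \cite{MN} for Banach lattices and \cite{Ke} for trees and analytic sets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrapowers}

Let $\U$ be an ultrafilter on a set $I$. We write $X_\U$ for the ultrapower of a Banach space $X$, $[x_i]$ for the class of a bounded family $(x_i)$, and $D_X:X\to X_\U$ for the diagonal embedding. The words ``for almost all $i$'' refer to $\U$. We need the Keisler--Shelah theorem in two forms.

\begin{fact}\label{fact:KS}
i) Two elementarily equivalent first order structures have isomorphic ultrapowers \cite{Sh}.

ii) If $S:Y\to Z$ is an elementary embedding of Banach spaces, there are an ultrafilter $\V$ and a surjective isometry $\Psi:Y_\V\to Z_\V$ such that $\Psi D_Y=D_ZS$.
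\end{fact}

The second assertion is \cite[Theorem 5.7]{BBHU} (see also \cite{HI}), applied after adding a constant for each element of $Y$. By \L o\'s's theorem $D_X$ is elementary, and so is any ultrapower of an elementary embedding.

\begin{notation}\label{not:S}
When $Y=X_\U$, we regard $X$ as a subspace of $Y$. There are then two embeddings of $Y$ into $Y_\U$: the diagonal one $D=D_Y$, and the ultrapower $S$ of the inclusion $X\subset Y$, which sends the class of a family $(x_i)$ in $X_\U$ to its class in $Y_\U$. The map $S$ is elementary, and
\begin{equation}\label{eq:inter}
S|_X=D|_X,\qquad Dy\in S(Y)\implies y\in X .
\end{equation}
Indeed $Dy=S[x_i]$ means that $\lim_\U\|y-x_i\|=0$, and $X$ is closed in $Y$ (compare \cite[\S 3]{Ra}).
\end{notation}

\subsection{Triple products}

In a C*-algebra we set
\[
x\circ y=\tfrac12(xy+yx),\qquad \{x,y,z\}=\tfrac12(xy^*z+zy^*x).
\]
In a real or complex $C_0$-space the triple product is $\{x,y,z\}=x\bar yz$. A \emph{subtriple} is a closed subspace stable under the triple product. An ultrapower of a C*-algebra, or of a real $C_0$-space, is of the same kind for the coordinatewise operations.

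\begin{fact}\label{fact:Harris}
A surjective isometry between subtriples of two C*-algebras preserves the triple product \cite{Ha}. By the Banach--Stone theorem, so does a surjective isometry between two real $C_0$-spaces.
\end{fact}

\begin{remark}\label{rem:unitary}
Suppose that an element $u$ of a C*-algebra $B$ satisfies $\{u,u,x\}=x$ for all $x\in B$. Then $B$ is unital and $u$ is unitary. Indeed $u$ is a partial isometry, and $px+xq=2x$, where $p=uu^*$ and $q=u^*u$. Thus $(1-p)xq=2(1-p)x$, which forces $(1-p)x=0$; likewise $x(1-q)=0$.

Note also that $x^*=\{1,x,1\}$ and $x\circ y=\{x,1,y\}$. So a unital map preserving the triple product is a Jordan $*$-homomorphism.
\end{remark}

\begin{proposition}\label{prop:subtriple}
Assume that $Y=X_\U$ is identified isometrically with a C*-algebra or with a real $C_0$-space. Then $S$ preserves the triple product, $X$ is a subtriple of $Y$, and
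\[
\big\{[x_i],[y_i],[z_i]\big\}=\big[\{x_i,y_i,z_i\}\big]
\]
in $Y$, for all bounded families $(x_i),(y_i),(z_i)$ in $X$.
\end{proposition}

\begin{proof}
Apply Fact \ref{fact:KS} ii) to $S$. The diagonal embeddings preserve the triple product, and so does $\Psi$ by Fact \ref{fact:Harris}. Hence $S$ preserves it. For $x,y,z\in X$ we get
\[
D\{x,y,z\}=\{Sx,Sy,Sz\}=S\{x,y,z\},
\]
so that $\{x,y,z\}\in X$ by (\ref{eq:inter}). Finally, the two sides of the announced formula have the same image under $S$.
\end{proof}

\subsection{Bundles}\label{subsec:bundles}

The letter $G$ denotes one of the groups $\{\pm1\}$ and $\T=\{\zeta\in\C:|\zeta|=1\}$. A \emph{bundle} is a locally compact space $P$ with a free continuous action of $G$. Its \emph{base} is $L=P/G$, and the quotient map $\pi:P\to L$ is open and proper. A \emph{section} over $K\subset L$ is a continuous map $\sigma:K\to P$ with $\pi\sigma=\mathrm{id}_K$. The bundle is \emph{trivial} if it has a section over $L$, or equivalently if some closed subset of $P$ meets each orbit exactly once.

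If $G$ acts continuously by isometries on a Banach space $E$, we set
\[
C_0^G(P;E)=\{f\in C_0(P;E): f(\lambda p)=\lambda\cdot f(p)\text{ for all }\lambda\in G,\ p\in P\}.
\]
We write $C_0^G(P)$ when $E$ is the scalar field and $G$ is the group of unimodular scalars, acting by multiplication. This is the space of sections vanishing at infinity of the associated line bundle. It is isometric to $C_0(L)$ if $P$ is trivial.

By Tietze's theorem and averaging over $G$, for finite dimensional $E$, an equivariant function vanishing at infinity on a closed invariant subset of $P$ extends to an element of $C_0^G(P;E)$ with the same norm. For $x\in C_0^G(P)$, the modulus $|x|$ is a function on $L$. We put
\[
K(x)=\{t\in L:|x|(t)\ge 1/2\},
\]
and denote by $\sigma_x$ the section over this compact set determined by $x\circ\sigma_x>0$. Conversely, if there is a section over a compact set $K$, then $K\subset K(x)$ for some $x$ with $\|x\|\le1$.

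The next two facts are classical (see \cite{LW,Kp}); we recall their short proofs.

\begin{fact}\label{fact:repr}
Every subtriple $X$ of a $C_0$-space is isometric to some $C_0^G(P)$, by a map preserving the triple product.
\end{fact}

\begin{proof}
Let $P$ be the set of nonzero functionals on $X$ which are unimodular multiples of point evaluations. Then $P\cup\{0\}$ is weak* compact, and $X$ embeds isometrically as a subtriple of $C_0^G(P)$. The functions $x\bar y$, $x,y\in X$, span a self-adjoint subalgebra of $C_0(P/G)$ which separates the points, vanishes nowhere, and multiplies $X$ into itself. By the Stone--Weierstrass theorem, $X$ is a $C_0(P/G)$-module. Let $f\in C_0^G(P)$ have compact support. Choose $x_1,\dots,x_n\in X$ such that $w=\sum|x_k|^2$ does not vanish on this support. Then $f=\sum(f\bar x_k/w)x_k\in X$.
\end{proof}

\begin{fact}\label{fact:ext}
The map $p\mapsto\delta_p$ is a $G$-equivariant weak* homeomorphism from $P$ onto the set of extreme points of the dual ball of $C_0^G(P)$. Evaluations at points of pairwise distinct orbits are linearly independent.
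\end{fact}

\begin{proof}
The independence follows from the extension property above. So the map $P\cup\{\infty\}\to C_0^G(P)^*$ is injective, and it is a homeomorphism onto its range by compactness. As for any subspace of $C_0(P)$, the extreme points are unimodular multiples of evaluations.

Conversely let $\delta_p=\frac12(\mu+\nu)$, where $\mu,\nu$ are represented by measures of norm at most one. Both take the value $1$ at every $x$ such that $x(p)=\|x\|=1$. Such an $x$ may be supported in any neighbourhood of $Gp$. Hence the two measures are carried by $Gp$, and $\mu=\nu=\delta_p$ on $C_0^G(P)$.
\end{proof}

\section{Ultraroots of $C_0$-spaces}\label{sec:roots}

\subsection{Bundles of infinite rank}

By a \emph{partial section} of a bundle we mean a section over a compact, possibly empty, subset of the base.

\begin{definition}
Every partial section has rank $\ge0$. A partial section $\sigma$ has rank $\ge n+1$ if, for every compact set $K\supset\dom\sigma$, it extends to a section over $K$ of rank $\ge n$. The bundle has infinite rank if the empty section has rank $\ge n$ for every $n\in\N$.
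\end{definition}

Rank $\ge n+1$ implies rank $\ge n$. An immediate induction shows that having rank $\ge n$ is preserved by restriction to a compact subset, and by multiplication by a continuous function $L\to G$. Trivial bundles have infinite rank.

\begin{lemma}\label{lem:chain}
Let $P$ be a bundle of infinite rank. There are an ultrafilter $\U$ on a set $I$ and a set $\Sigma$ of families $(\sigma_i)_{i\in I}$ of partial sections such that:

i) of any two families in $\Sigma$, one extends the other for almost all $i$;

ii) for every family $(K_i)$ of compact subsets of $L$, there is $(\sigma_i)\in\Sigma$ with $K_i\subset\dom\sigma_i$ for almost all $i$.

If $L$ is $\sigma$-compact and the continuum hypothesis holds, $\U$ may be any free ultrafilter on $\N$.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be the first order structure consisting of the compact subsets of $L$ and of the partial sections, with the relations of inclusion and extension and the map $\dom$. We have to find an ultrapower of $\mathfrak M$ which contains a chain of sections whose domains are cofinal among its compact sets.

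Having rank $\ge n$ is expressed by a formula $R_n$. Call a section in an elementary extension $\mathfrak M'$ of $\mathfrak M$ \emph{good} if it satisfies all the $R_n$. If $\sigma$ is good, the following set of conditions on $\tau$ is finitely satisfiable in $\mathfrak M'$:
\begin{equation}\label{eq:type}
\tau\supset\sigma,\qquad R_n(\tau)\quad(n\in\N),\qquad K\subset\dom\tau\quad(K\text{ a compact set of }\mathfrak M').
\end{equation}
Indeed finitely many sets $K$ are contained, together with $\dom\sigma$, in a single one, and $\sigma$ satisfies each $R_{n+1}$.

Start from $\mathfrak M_0=\mathfrak M$ and from the empty section $\sigma^0$, which is good. The compactness theorem gives an elementary chain $(\mathfrak M_k)_{k\in\N}$ and good sections $\sigma^0\subset\sigma^1\subset\cdots$, with $\sigma^k$ in $\mathfrak M_k$, such that $\dom\sigma^{k+1}$ contains every compact set of $\mathfrak M_k$. In the union $\mathfrak N$ of the $\mathfrak M_k$, the $\sigma^k$ form a chain with cofinal domains. Every ultrapower of $\mathfrak N$ contains such a chain, namely the ultrapower of the preceding one. By Fact \ref{fact:KS} i), some ultrapower of $\mathfrak M$ does too.

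Now let $L$ be $\sigma$-compact, and fix a sequence $(K_n)$ which is cofinal among its compact subsets. Let $\U$ be free on $\N$. The classes of the families $(K_{f(i)})_i$, $f\in\N^\N$, are cofinal in the $\U$-ultrapower of $\mathfrak M$. Under the continuum hypothesis we may list them as $(K^\alpha)_{\alpha<\omega_1}$. This ultrapower is $\aleph_1$-saturated. Using (\ref{eq:type}) we may therefore choose inductively good sections $\sigma^\alpha$, $\alpha<\omega_1$, each extending all the previous ones, with $K^\alpha\subset\dom\sigma^\alpha$.
\end{proof}

\begin{proposition}\label{prop:untwist}
Let $P$ and $\U$ be as in Lemma \ref{lem:chain}, and let $G$ act continuously by isometries on a Banach space $E$. There is a surjective isometry
\[
\Phi:C_0^G(P;E)_\U\to C_0(L;E)_\U .
\]
Moreover, if $\Phi[f_i]=[g_i]$ and $e\in E$ is fixed by $G$, then $\lim_\U\|f_i+e\|_\infty=\lim_\U\|g_i+e\|_\infty$.
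\end{proposition}

\begin{proof}
In both spaces the classes of families of compactly supported functions are dense. Let $(f_i)$ be a bounded family of this kind in $C_0^G(P;E)$. Choose $(\sigma_i)\in\Sigma$ such that $\dom\sigma_i$ is a neighbourhood of $\pi(\operatorname{supp}f_i)$ for almost all $i$. For these $i$ let $g_i$ be the function $f_i\circ\sigma_i$, extended by zero; it belongs to $C_0(L;E)$.

By condition i), the class $[g_i]$ does not depend on the choice of $(\sigma_i)$. By condition ii), one choice may serve for two given families, so that $[g_i]$ depends linearly on $(f_i)$. If $e$ is fixed by $G$ we have $\|f_i(p)+e\|=\|g_i(\pi p)+e\|$ for every $p\in P$. Hence $[f_i]\mapsto[g_i]$ is well defined, and extends to an isometry $\Phi$ with the stated additional property.

Conversely let $(g_i)$ be a bounded family of compactly supported functions on $L$. Choose $(\sigma_i)\in\Sigma$ such that $\dom\sigma_i$ is a neighbourhood of $\operatorname{supp}g_i$ for almost all $i$. Put $f_i(\lambda\sigma_i(t))=\lambda\cdot g_i(t)$ for $t\in\dom\sigma_i$, and $f_i=0$ elsewhere. Then $\Phi[f_i]=[g_i]$. Thus $\Phi$ has dense range, and is onto.
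\end{proof}

\subsection{Description of the ultraroots}

\begin{theorem}\label{thm:roots}
For a Banach space $X$ the following are equivalent:

i) $X$ is an ultraroot of a $C_0$-space;

ii) $X$ is isometric to $C_0^G(P)$ for a bundle $P$ of infinite rank.

In this case $X$ and $C_0(P/G)$ have isometric ultrapowers.
\end{theorem}

\begin{proof}
The implication ii)$\implies$i) and the last assertion follow from Proposition \ref{prop:untwist}. Assume that $Y=X_\U$ is a $C_0$-space. By Proposition \ref{prop:subtriple} and Fact \ref{fact:repr} we may suppose that $X=C_0^G(P)$, the triple product of $Y$ being computed coordinatewise. The order and the modulus in $Y$ are those of the $C_0$-space.

\smallskip
a) \emph{Let $u=[u_i]\in Y$ with $0\le u\le1$, and let $x^k=[x^k_i]\in Y$, $1\le k\le m$. There is $v=[v_i]\in Y$ with $0\le v\le1$ such that, for almost all $i$,}
\[
K(u_i)\cup\bigcup_kK(x_i^k)\subset K(v_i)\qquad\text{and}\qquad\Re(v_i\circ\sigma_{u_i})>0 .
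\]
Take $v=\min\big(1,10(u+\sum_k|x^k|)\big)$. Then $\|v-u\|\le1$, while $\{v,v,x^k\}-x^k$ and $\{v,u,v\}-u$ have norm at most $1/10$. So for almost all $i$ we have on $P$
\[
\big||v_i|^2x_i^k-x_i^k\big|<\tfrac18,\qquad|v_i^2\bar u_i-u_i|<\tfrac18,\qquad|v_i-u_i|<\tfrac98 .
\]
The first inequality gives $K(x_i^k)\subset K(v_i)$. Let $p$ be in the range of $\sigma_{u_i}$, so that $u_i(p)\ge1/2$. The second inequality gives $|v_i(p)^2-1|<1/4$. Hence $v_i(p)$ is at distance less than $1/4$ from $1$ or from $-1$. The third inequality excludes the latter case, which proves a).

\smallskip
b) \emph{Every compact set $K\subset L$ is contained in some $K(x)$ with $x\in X$, $\|x\|\le1$.} Cover $K$ by finitely many sets $K(x^k)$, $x^k\in X$. Apply a) to $u=0$ and to the corresponding constant families. Some $K(v_i)$ contains $K$. So there is a section over $K$, and we conclude by \S\ref{subsec:bundles}.

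\smallskip
c) \emph{Let $n\in\N$. If $0\le[u_i]\le1$ in $Y$, then $\sigma_{u_i}$ has rank $\ge n$ for almost all $i$.} This is clear for $n=0$. Suppose that it holds for $n$, and fails for $n+1$ and some family $(u_i)$. For almost all $i$ there is then a compact set $K_i\supset K(u_i)$ to which $\sigma_{u_i}$ has no extension of rank $\ge n$. By b), $K_i\subset K(x_i)$ with $\|x_i\|\le1$. Let $v$ be given by a) for $u=[u_i]$ and $x^1=[x_i]$.

For almost all $i$, the section $\sigma_{v_i}$ has rank $\ge n$ and its domain contains $K_i$. Moreover $\sigma_{u_i}=\lambda_i\sigma_{v_i}$ on $K(u_i)$, where $\lambda_i:K(u_i)\to G$ is continuous and $\Re\lambda_i>0$. Such a function extends continuously to $L$: it is constant in the real case, and has a continuous argument in the complex case. Then the restriction of $\lambda_i\sigma_{v_i}$ to $K_i$ has rank $\ge n$ and extends $\sigma_{u_i}$, a contradiction.

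\smallskip
Taking $u_i=0$ in c) shows that $P$ has infinite rank.
\end{proof}

\section{Lattice structures on section spaces}\label{sec:lattices}

The relevance of $\ell_\infty^2$ to the real lattice structures on a space isometric to $L_1$ is known from \cite{LWo}. Here we have also to keep track of the weak* topology.

\begin{proposition}\label{prop:lattice}
Assume that $C_0^G(P)$ is isometric to a Banach lattice.

i) In the complex case, $P$ is trivial.

ii) In the real case, there are two disjoint homeomorphic open subsets $W,W'$ of $L$, possibly empty, such that $P$ has a section over $L\setminus W$.
\end{proposition}

\begin{proof}
Let $X$ be this Banach lattice. By Fact \ref{fact:ext} we identify $P$ with the set of extreme points of the unit ball of $X^*$. The set $P_+$ of positive elements of $P$ is closed, and meets each orbit at most once. The lattice $X^*$ is order complete. If $Q$ is a band projection of $X^*$ and $\lambda\in G$, the surjective isometry $Q+\lambda(I-Q)$ maps $P$ onto itself. Recall that a nonzero element of $X^*$ which is not a sum of two disjoint nonzero elements is a multiple of an atom.

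\smallskip
i) Suppose that $e\in P$ is a sum $e_1+e_2$ of disjoint nonzero elements. Then the points $e_1+\lambda e_2$, $\lambda\in\T$, lie in pairwise distinct orbits of $P$ and span a plane. This contradicts Fact \ref{fact:ext}. So each $e\in P$ is a multiple of an atom, and $P_+$ meets every orbit.

\smallskip
ii) No $e\in P$ is a sum $e_1+e_2+e_3$ of three disjoint nonzero elements, since the four points $e_1\pm e_2\pm e_3$ would be linearly independent. Let $H_+$ be the set of lattice homomorphisms $X\to\R$ of norm at most one. It is weak* compact, and its nonzero members are the atoms in the unit ball of $X^*$. Put $H=H_+\cup(-H_+)$. Every $e\in P$ is thus a sum $u+v$ of two disjoint elements of $H$.

Say that $e$ is \emph{split} if $u$ and $v$ are both nonzero. In this case $u-v\in P$. Moreover $\{u,v\}$ is then the only pair in $H$ with sum $e$, because two atoms are either proportional or disjoint. Let $P_1$, resp.\ $P_2$, be the set of split points for which $u$ and $v$ have the same sign, resp.\ opposite signs. These sets are invariant under $G$.

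Let $e_\alpha=u_\alpha+v_\alpha$ be a net in $P$, so decomposed, which converges to a split point $e=u+v$. By the uniqueness just mentioned, the only possible cluster points of $(u_\alpha,v_\alpha)$ in the compact space $H\times H$ are $(u,v)$ and $(v,u)$. Hence $P_1$ and $P_2$ are open, and the map $u+v\mapsto\pi(u-v)$ is continuous on their union. It induces a continuous involution of $\pi(P_1\cup P_2)$, which exchanges the disjoint open sets $W=\pi(P_2)$ and $W'=\pi(P_1)$. Finally $P\setminus P_2=P_+\cup(-P_+)$, so that $P_+$ is the range of a section over $L\setminus W$.
\end{proof}

\section{Separable examples}\label{sec:examples}

\subsection{Slit cylinders}

For a finite sequence $s$ of natural numbers let $|s|$ be its length, and let $sk$ be its extension by $k\in\N=\{0,1,\dots\}$. Define intervals $[a_s,b_s]$ with dyadic endpoints by
\[
[a_\emptyset,b_\emptyset]=[0,1],\qquad a_{sk}=b_s-2^{-k}(b_s-a_s),\qquad b_{sk}=b_s-2^{-k-1}(b_s-a_s).
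\]
The intervals $[a_{sk},b_{sk}]$, $k\in\N$, are consecutive; they start at $a_s$ and accumulate at $b_s$. Let $T$ be a tree on $\N$, always assumed nonempty. We set
\[
F_n=[0,1]\setminus\bigcup_{s\in T,\ |s|=n}(a_s,b_s).
\]
These closed sets increase with $n$. The set $F_n$ contains $a_s$ and $b_s$ for every sequence $s$ of length at most $n$, whether in $T$ or not. Now let
\[
M_T=\bigcup_{n\in\N}F_n\times[n,\infty)
=\big([0,1]\times[0,\infty)\big)\setminus\bigcup_{s\in T}(a_s,b_s)\times[0,|s|+1).
\]
We denote by $L_T$ the image of $M_T$ in the cylinder $\Gamma=(\R/\Z)\times[0,\infty)$. It is a closed subset of $\Gamma$.

\begin{lemma}\label{lem:connected}
If $T$ is well-founded, every continuous map $w$ from $M_T$ to a discrete space satisfies $w(0,0)=w(1,0)$.
\end{lemma}

\begin{proof}
The nonempty vertical sections of $M_T$ are half-lines. So $w(t,h)=w(t)$ depends only on $t$, and this function is continuous on each $F_n$.

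Let $s\in T$ satisfy $w(a_s)\ne w(b_s)$. By continuity on $F_{|s|+1}$ we have $w(a_{sk})=w(b_s)$ for large $k$. Hence $w(a_{sk})\ne w(b_{sk})$ for some $k$. The interval $[a_{sk},b_{sk}]$ is then not contained in $F_{|s|+1}$, which means that $sk\in T$. If $w(0)\ne w(1)$, we obtain in this way an infinite branch of $T$.
\end{proof}

\subsection{Three families of bundles}\label{subsec:three}

Consider a locally compact, separable and metrizable space $Z$, a proper continuous map $r:Z\to\Gamma$, and a continuous map $g:Z\to G$. Let $\tau:Z\to\R/\Z$ be the first coordinate of $r$. The group $\Z$ acts on
\[
\{(z,t,\lambda)\in Z\times\R\times G:\ t\in\tau(z)\}
\]
through the map $(z,t,\lambda)\mapsto(z,t+1,g(z)\lambda)$. The quotient $P$ is a bundle with base $Z$, the group $G$ acting on the last coordinate. We write its points $[z,t,\lambda]$, and denote by $P_T$ its restriction to $Z_T=r^{-1}(L_T)$. We use three choices of $(Z,r,g)$.

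\smallskip
(A) $G=\{\pm1\}$, $Z=\Gamma$, $r$ is the identity and $g=-1$.

\smallskip
(B) $G=\{\pm1\}$ and $g=-1$, but spheres are attached to $\Gamma$ in order to make it rigid. Let $(d_n)_{n\ge1}$ list without repetition the points of $\Gamma$ with dyadic coordinates. Let $S_n\subset\ell_2$ be a Euclidean sphere of dimension $n$ and diameter $1/n$ passing through $0$. We take
\[
Z=(\Gamma\times\{0\})\cup\bigcup_{n\ge1}\{d_n\}\times S_n\ \subset\ \Gamma\times\ell_2 ,
\]
and $r$ is the first projection. It is proper because the diameters tend to zero.

\smallskip
(C) $G=\T$, $Z=\Gamma\times\T$, and $r$, $g$ are the two projections.

\smallskip
If $T$ is well-founded and $s\in T$, put $\rho(s)=\sup\{\rho(sk)+1:sk\in T\}$. We call $\rho(\emptyset)$ the rank of $T$. For example the finite strictly decreasing sequences of ordinals less than $\omega^2$ form, after a numbering of these ordinals, a tree $T_0$ of rank $\omega^2$.

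\begin{proposition}\label{prop:trees}
In each of the three cases:

i) $P_T$ is trivial if and only if $T$ has an infinite branch;

ii) if $T$ is well-founded of rank at least $\omega^2$, then $P_T$ has infinite rank.
\end{proposition}

\begin{proof}
Let $K_n$ be the set of $z\in Z_T$ such that the second coordinate of $r(z)$ is at most $n$. These sets are compact, and their interiors cover $Z_T$. For $s\in T$ of length $n$, define on $F_n$
\[
\ell_s(t)=t\quad\text{if }t\le a_s,\qquad\ell_s(t)=t-1\quad\text{if }t\ge b_s .
\]
Since $\ell_s(0)=\ell_s(1)$, this is a continuous function on the image of $F_n$ in $\R/\Z$. Thus
\[
\sigma^s(z)=[z,\ell_s(\tau(z)),1]
\]
is a section over $K_n$. If $s'\in T$ extends $s$, then $\sigma^{s'}$ extends $\sigma^s$.

\smallskip
i) Along an infinite branch the sections $\sigma^s$ glue to a section over $Z_T$. Conversely, a section over $Z_T$ has the form $z\mapsto[z,t,\lambda(z,t)]$, $t\in\tau(z)$, where $\lambda$ is continuous and
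\[
\lambda(z,t+1)=g(z)\lambda(z,t).
\]
Let $(t,h)\in M_T$ and let $c$ be its image in $L_T$. In case (A) put $w(t,h)=\lambda(c,t)$, and in case (B) put $w(t,h)=\lambda((c,0),t)$. Then $w(1,0)=-w(0,0)$. In case (C) let $w(t,h)$ be the winding number of the map $\zeta\mapsto\lambda((c,\zeta),t)$. Then $w(1,0)=w(0,0)+1$. In all cases $w$ is continuous, so that $T$ is not well-founded by Lemma \ref{lem:connected}.

\smallskip
ii) We show by induction on $m$ that $\sigma^s$ has rank $\ge m$ whenever $\rho(s)\ge\omega\cdot m$. Let $\rho(s)\ge\omega\cdot(m+1)$, and let $K$ be a compact set containing $K_{|s|}$. Choose $j$ such that $K\subset K_{|s|+j}$. Since $\rho(s)\ge\omega\cdot m+j$, there is an extension $s'\in T$ of $s$, of length $|s|+j$, with $\rho(s')\ge\omega\cdot m$. The restriction of $\sigma^{s'}$ to $K$ extends $\sigma^s$ and has rank $\ge m$, as required. Consequently $\sigma^\emptyset$, and with it the empty section, has rank $\ge m$ for all $m$.
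\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Over the real as well as the complex scalars, there are a separable Banach space $X$ and a separable metrizable locally compact space $L$ such that:

i) $X_\U$ is isometric to $C_0(L)_\U$ for some ultrafilter $\U$, and for every free ultrafilter on $\N$ if the continuum hypothesis holds;

ii) $X$ is not isometric to any Banach lattice.
\end{theorem}

\begin{proof}
Let $T=T_0$, $L=Z_T$ and $X=C_0^G(P_T)$, with the data (B) in the real case and (C) in the complex case. Assertion i) follows from Proposition \ref{prop:trees} ii), Lemma \ref{lem:chain} and Proposition \ref{prop:untwist}. In the complex case, ii) follows from Propositions \ref{prop:trees} i) and \ref{prop:lattice} i).

Consider the real case. The dyadic numbers are dense in each $F_n$. Indeed a subinterval of $[0,1]$ which meets $F_n$ either lies in $F_n$ or contains an endpoint of a removed interval. Since $L_T$ is a union of vertical half-lines, each of its nonempty open subsets contains infinitely many points $d_n$. So every neighbourhood in $L$ of a point of $L_T\times\{0\}$ contains spheres of arbitrarily large dimension.

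Let $U_n$ be the set of points of $L$ which have an open neighbourhood homeomorphic to $\R^n$. If $d_n\in L_T$, the preceding shows that $U_n=\{d_n\}\times(S_n\setminus\{0\})$. Thus $(d_n,0)$ is the only boundary point of $U_n$. It follows that a homeomorphism between two open subsets of $L$ fixes every point $(d_n,0)$ of its domain.

Suppose now that $X$ is isometric to a Banach lattice, and let $W,W'$ be given by Proposition \ref{prop:lattice} ii). As $W\cap W'=\emptyset$, the set $W$ contains no point $(d_n,0)$. Being open, it does not meet $L_T\times\{0\}$. Hence there is a section over $L_T\times\{0\}$, contrary to case (A) of Proposition \ref{prop:trees} i).
\end{proof}

\section{Ultraroots of C*-algebras}\label{sec:cstar}

We shall use Herstein's theorem \cite{Her}: a Jordan homomorphism from a complex algebra onto a prime complex algebra is multiplicative or antimultiplicative.

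\subsection{A unital counterexample}

Let $P$ be a bundle with group $\{\pm1\}$ and noncompact base $L$. Let $-1$ act on the algebra $M_2$ of complex $2\times2$ matrices by transposition. Inside the C*-algebras of bounded continuous $M_2$-valued functions on $P$ and on $L$ we consider
\[
J(P)=C_0^G(P;M_2)\oplus\C1,\qquad A(L)=C_0(L;M_2)\oplus\C1 .
\]
Then $A(L)$ is a unital C*-algebra, while $J(P)$ is a subtriple containing the unit.

\begin{proposition}\label{prop:J}
The space $J(P)$ is isometric to a C*-algebra if and only if $P$ is trivial. In this case it is isometric to $A(L)$.
\end{proposition}

\begin{proof}
If $\sigma$ is a section over $L$, then $f\mapsto f\circ\sigma$ is an isometry from $J(P)$ onto $A(L)$.

Conversely let $\varphi:B\to J(P)$ be a surjective isometry defined on a C*-algebra. By Fact \ref{fact:Harris} and Remark \ref{rem:unitary}, $B$ is unital and $u=\varphi^{-1}(1)$ is unitary. Replacing $\varphi$ by $x\mapsto\varphi(ux)$, we may assume that $\varphi$ is a Jordan $*$-isomorphism. For $p\in P$ the map $\varphi_p:x\mapsto\varphi(x)(p)$ is a Jordan homomorphism onto $M_2$. So it is multiplicative or antimultiplicative, and not both. Since $\varphi_{-p}$ is the transpose of $\varphi_p$, the closed set
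\[
\{p\in P:\ \varphi_p\text{ is multiplicative}\}
\]
meets each orbit exactly once.
\end{proof}

\begin{theorem}\label{thm:cstar-neg}
There are a separable unital C*-algebra $A$ and a separable Banach space $J$ such that $J_\U$ is isometric to $A_\U$ for some ultrafilter $\U$, although $J$ is not isometric to any C*-algebra. Under the continuum hypothesis $\U$ may be any free ultrafilter on $\N$.
\end{theorem}

\begin{proof}
With the data (A), take $J=J(P_{T_0})$ and $A=A(L_{T_0})$. By Propositions \ref{prop:trees} i) and \ref{prop:J}, $J$ is not isometric to a C*-algebra. On the other hand $P_{T_0}$ has infinite rank. Let $\Phi$ be given by Proposition \ref{prop:untwist} for $E=M_2$. The scalar matrices are fixed by the transposition. Hence $f+\lambda1\mapsto\Phi f+\lambda1$ is an isometry from $J_\U$ onto $A_\U$.
\end{proof}

\subsection{C*-algebras without characters}

\begin{notation}
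For self-adjoint elements $a,b$ of a unital C*-algebra $B$ we put $c(a,b)=\mathrm i(ab-ba)$. A \emph{symmetry} is a self-adjoint unitary. If $s$ is a central symmetry, $B^{(s)}$ denotes $B$ with the same norm and involution and with the product
\[
x\cdot_sy=x\circ y+\tfrac12s(xy-yx).
\]
This is the C*-algebra obtained by replacing the summand $\frac12(1-s)B$ by its opposite. Twisting twice by $s$ gives back $B$.
\end{notation}

The square of $c(a,b)$ is a Jordan polynomial in $a$ and $b$:
\begin{equation}\label{eq:square}
c(a,b)^2=\{a,b^2,a\}+\{b,a^2,b\}-2\,a\circ\{b,a,b\}.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $B$ be a unital C*-algebra without characters.

i) There are self-adjoint $a_1,b_1,\dots,a_m,b_m\in B$ such that $h=\sum_kc(a_k,b_k)^2$ is invertible.

ii) Let $C$ be a unital C*-algebra and $S:B\to C$ a unital map which is an elementary embedding of Banach spaces, for instance a surjective isometry. There is a central symmetry $s\in C$ such that $Sc(a,b)=s\,c(Sa,Sb)$ for all self-adjoint $a,b\in B$.
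\end{lemma}

\begin{proof}
i) The left ideal generated by the commutators is two-sided, since $[a,b]y=[a,by]-b[a,y]$. The quotient by its closure is commutative, hence zero. Being dense, this ideal contains $1$. So $1=\sum_ky_kc(a_k,b_k)$ for suitable elements, and then $1\le\|\sum_ky_ky_k^*\|\,h$.

ii) Let $\Psi:B_\V\to C_\V$ be given by Fact \ref{fact:KS} ii). It is unital, hence a Jordan $*$-isomorphism. So $S$ is a unital Jordan $*$-homomorphism, and $Sh=\sum_k(Sc(a_k,b_k))^2$ is invertible. Put
\[
s=(Sh)^{-1}\sum_kSc(a_k,b_k)\,c(Sa_k,Sb_k).
\]
Let $\theta$ be an irreducible representation of $C_\V$. Its range is prime, so $\theta\Psi$ is multiplicative or antimultiplicative. Thus, writing $\theta'=\theta D_C$, there is a sign $\eps_\theta$ such that
\[
\theta'\big(Sc(a,b)\big)=\eps_\theta\,\theta'\big(c(Sa,Sb)\big)
\]
for all self-adjoint $a,b$. In particular $\theta'(s)=\eps_\theta1$. The representations $\theta'$ separate the points of $C$, and all the assertions follow.
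\end{proof}

\begin{theorem}\label{thm:cstar-pos}
Let $X$ be a Banach space such that $X_\U$ is isometric to a unital C*-algebra $B$ without characters. Then $X$ is isometric to a unital C*-algebra $A$. Moreover $A_\U$ is $*$-isomorphic to $B^{(s)}$ for some central symmetry $s$ of $B$.
\end{theorem}

\begin{proof}
We identify $X_\U$ with $B$ and use Notation \ref{not:S}. By Proposition \ref{prop:subtriple}, $X$ is a subtriple of $B$.

\smallskip
a) \emph{We may assume that $1\in X$.} By Facts \ref{fact:KS} ii) and \ref{fact:Harris} and Remark \ref{rem:unitary}, $S1$ is unitary in $B_\U$. It is represented by a family in $X$, so that $X$ contains an element $x$ which is invertible in $B$. We have $x(x^*x)^{n+1}=\{x,x(x^*x)^n,x\}$. Hence $X$ contains all the elements $x(x^*x)^n$, and also the unitary $u=x(x^*x)^{-1/2}$. We compose the identification $X_\U\to B$ with left multiplication by $u^*$.

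Now $1\in X$, the space $X$ is stable under the involution and the Jordan product, and $S$ is a unital Jordan $*$-homomorphism. Note that $X$ contains the continuous functions of its self-adjoint elements.

\smallskip
b) \emph{The elements $a_k,b_k$ of Lemma \ref{lem:sign} i) may be chosen in the unit ball of $X$.} By (\ref{eq:square}), the element $\sum_kc(Sa_k,Sb_k)^2=Sh$ is invertible in $B_\U$. Represent $Sa_k$ and $Sb_k$ by families of self-adjoint elements of $X$. It suffices to take their terms at a suitable index, and to rescale them. With this new choice we have $h\in X$ by (\ref{eq:square}), and therefore $h^{-1}\in X$.

\smallskip
c) For a central symmetry $s$ of $B$ let
\[
\delta(s)=\sup\big\{\dist(s\,c(a,b),X):\ a,b\in X\text{ self-adjoint},\ \|a\|,\|b\|\le1\big\}.
\]
\emph{The infimum of $\delta$ is zero.} Let $\tilde s\in B_\U$ be the central symmetry given by Lemma \ref{lem:sign} ii). By functional calculus $\tilde s=[s_i]$, where the $s_i$ are symmetries. If a symmetry $2p-1$ is not central, there is $x\in pB(1-p)$ of norm one, and $[2p-1,x]=2x$. Since $\tilde s$ is central, almost all the $s_i$ are central.

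Let $(a'_i)$, $(b'_i)$ be any families of self-adjoint elements in the unit ball of $X$, and let $a',b'$ be their classes in $X_\U=B$. In $B_\U$ we have
\[
[s_i\,c(a'_i,b'_i)]=\tilde s\,c(Sa',Sb')=Sc(a',b')\in S(B).
\]
Thus $\lim_\U\dist(s_i\,c(a'_i,b'_i),X)=0$. As the families are arbitrary, $\lim_\U\delta(s_i)=0$.

\smallskip
d) \emph{The infimum is attained.} If $s,s'$ are central symmetries, then
\[
ss'=h^{-1}\circ\sum_k\big(s\,c(a_k,b_k)\big)\circ\big(s'c(a_k,b_k)\big).
\]
Since $X$ is a Jordan algebra containing $h^{-1}$, there is $\eps>0$, depending only on $m$ and $\|h^{-1}\|$, such that $\dist(ss',X)<1$ whenever $\delta(s),\delta(s')<\eps$. In this case choose a self-adjoint $y\in X$ with $\|y-ss'\|<1$. As $ss'$ is a central symmetry, $y$ is invertible and $ss'=\sgn(y)\in X$. The identity
\[
s\,c(a,b)=(ss')\circ\big(s'c(a,b)\big)
\]
now gives $\delta(s)\le\delta(s')$. By c), every $s$ with $\delta(s)<\eps$ satisfies therefore $\delta(s)=0$.

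\smallskip
e) Let $\delta(s_0)=0$. Then $X$ is stable under the product of $B^{(s_0)}$, so it is a unital C*-subalgebra $A$ of $B^{(s_0)}$. The identity map from $B=X_\U$ to the C*-algebra $A_\U$ is a unital surjective isometry. By Lemma \ref{lem:sign} ii), the two products differ by the twist associated with a central symmetry.
\end{proof}

We obtain a counterpart for C*-algebras of the transfer theorem proved in \cite[\S 3]{Ra} for order continuous Banach lattices.

\begin{corollary}\label{cor:transfer}
Let $\mathcal C$ be a class of unital C*-algebras without characters, axiomatizable in the language of C*-algebras and stable under the operations $B\mapsto B^{(s)}$. Then the Banach spaces isometric to members of $\mathcal C$ form an axiomatizable class.
\end{corollary}

\begin{proof}
Stability under ultraproducts is clear. If $X_\U$ is isometric to $B\in\mathcal C$, let $A$ be given by Theorem \ref{thm:cstar-pos}. Then $A_\U\in\mathcal C$, hence $A\in\mathcal C$.
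\end{proof}

This applies to the unital purely infinite simple C*-algebras and, for each $n\ge2$, to the C*-algebras containing a unital copy of $M_n$. We refer to \cite{FHL} for the axiomatizability of these classes as C*-algebras.

\begin{remark}
The unit cannot be dispensed with in Theorem \ref{thm:cstar-pos}, even when $X$ is separable. With the data (C), let $\T$ act on $M_2$ by scalar multiplication, and let $X=C_0^G(P_{T_0};M_2)$. By Proposition \ref{prop:untwist}, $X$ is an ultraroot of $M_2(C_0(Z_{T_0})_\U)$, which has no characters.

Suppose that $X$ is isometric to a C*-algebra. The latter is separable, so it has a strictly positive element. By Fact \ref{fact:Harris} there is then $x\in X$ such that $\{x,X,x\}$ is dense in $X$. Hence $x(p)$ is invertible for every $p$. The function $\mu(z,t)=\det x([z,t,1])$ does not vanish, and satisfies $\mu(z,t)=g(z)^2\mu(z,t+1)$. Taking winding numbers, as in the proof of Proposition \ref{prop:trees}, we contradict Lemma \ref{lem:connected}.
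\end{remark}

\section{Descriptive complexity}\label{sec:borel}

As in \cite{CDDK}, we code the separable Banach spaces by the seminorms on the countable vector space $V$ of finitely supported sequences with rational, or Gaussian rational, entries. With the topology of pointwise convergence these seminorms form a Polish space.

\begin{theorem}\label{thm:borel}
Each of the following properties of a separable Banach space defines a complete analytic set of codes: being isometric to a $C_0$-space, to an $M$-space, to a Banach lattice, and, in the complex case, to a C*-algebra or to a unital C*-algebra.
\end{theorem}

\begin{proof}
Each property asserts the existence on the space of finitely many operations which are Lipschitz on bounded sets and satisfy countably many identities and norm inequalities. These are lattice operations with a conjugation, or a product with an involution and possibly a unit. For real $C_0$-spaces one uses Arens's characterization as the commutative Banach algebras in which $\|x\|^2\le\|x^2+y^2\|$. Such operations are determined by their values on $V$, which may be coded by Cauchy sequences in $V$. The required conditions are Borel in these codes and in the seminorm. So all the sets in question are analytic.

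The trees form a compact metrizable space, in which those having an infinite branch form a complete analytic set \cite[27.1]{Ke}. Let $P$ be one of the bundles of \S\ref{subsec:three}. Let $(f_k)$ be a dense sequence in $J(P)$ in case (A), and in $C_0^G(P)$ in cases (B) and (C). For $\alpha\in V$ put
\[
\mu_T(\alpha)=\sup_{p\in P_T}\Big\|\sum_k\alpha_kf_k(p)\Big\| .
\]
Restriction to $P_T$ is surjective (\S\ref{subsec:bundles}). Hence $\mu_T$ codes $J(P_T)$, resp.\ $C_0^G(P_T)$.

The second formula for $M_T$ shows that the set of pairs $(T,p)$ with $p\in P_T\cup\{\infty\}$ is closed, hence compact. The $f_k$ are continuous on $P\cup\{\infty\}$, and $\infty$ is adherent to $P_T$. Thus $T\mapsto\mu_T(\alpha)$ is upper semicontinuous, and the map $T\mapsto\mu_T$ is Borel.

If $T$ has an infinite branch, the coded space is isometric to a unital C*-algebra, resp.\ to a $C_0$-space. If $T$ is well-founded, it is not isometric to any C*-algebra, by Propositions \ref{prop:trees} and \ref{prop:J}, resp.\ to any Banach lattice, since the proof of Theorem \ref{thm:main} ii) used only the well-foundedness of $T_0$.
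\end{proof}

The results on axiomatizability may be summarized as follows.

\begin{corollary}
a) The classes of real or complex $C_0$-spaces, $M$-spaces and Banach lattices, and those of C*-algebras and of unital C*-algebras, are not axiomatizable as Banach spaces. In each case there is a separable ultraroot which is not isometric to any member of the class.

b) The Banach spaces isometric to unital C*-algebras without characters form a class stable under ultraroots. Those isometric to unital purely infinite simple C*-algebras form an axiomatizable class.
\end{corollary}

These statements do not depend on the continuum hypothesis, which served only to obtain ultrafilters on a countable set. We do not know whether it is needed for that purpose.

\begin{question}
Can one prove in ZFC that there are a free ultrafilter $\U$ on $\N$ and a separable Banach space $X$ such that $X_\U$ is isometric to a $C_0$-space while $X$ is not?
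\end{question}

\end{document}
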